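# Exact graphicality phase diagram of double and multiple power-law degree sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** A degree distribution can serve as a network model only if its samples are graphical, that is, realizable by simple graphs. For double power laws with a size-dependent crossover, the graphicality phase diagram has so far rested largely on heuristics and simulations. We prove a criterion that applies to power laws with any number of crossovers and involves only two obstructions. For double power laws we then obtain the limiting fraction of graphical sequences at every point of parameter space, phase boundaries included. On large parts of the boundary this fraction lies strictly between 0 and 1, and we derive the scaling functions that round the transition there. Two other transitions remain sharp but are displaced by a term of order $1/\log N$, whose coefficient we compute. For single power laws the result accounts for a change of sign previously seen in simulations.

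## I. INTRODUCTION

When is a random list of integers the degree sequence of a simple graph? For a given list $k_1\ge\dots\ge k_N$ with even sum, the Erdős–Gallai (EG) theorem [1] settles the matter: the list is graphical exactly when

$$\sum_{i\le n}k_i\le n(n-1)+\sum_{i>n}\min\{n,k_i\},\qquad 1\le n\le N. \tag{1}$$

For random lists the natural observable is $\langle g\rangle$, the probability that $N$ independent degrees with distribution $p_k$, $1\le k\le N-1$, are graphical given that their sum $S$ is even.

Arratia and Liggett [2] studied distributions that do not depend on $N$. They showed that tails with exponent 2 can give a nontrivial probability of graphicality, controlled by a Poisson process of large degrees. For the single power law (SPL) $p_k\propto k^{-\gamma}$, Del Genio et al. [3] found transitions at $\gamma=0$ and $\gamma=2$. Baek et al. [4] added a cutoff growing as $N^{1/\omega}$ and found the nongraphical range $\omega<\gamma<2$ by comparing the growth exponents of the two sides of Eq. (1). They left open what happens at the transition points.

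The closest work to ours is that of Valigi, Serrano, Castellano and Cirigliano [5] on the double power law (DPL). They identified six nongraphical regions by heuristic arguments, and certified graphicality in part of the remaining space with Cloteaux's inequality [6]. Their simulations suggested a further nongraphical domain, which they left unexplained. They also argued that the SPL thresholds shift as $1/\log N$ with undetermined coefficients, although their fits did not confirm this law.

In this work we prove a criterion for any number of crossovers, and use it to establish both sides of the DPL phase diagram. We then go beyond the comparison of exponents and determine $\lim\langle g\rangle$ on every boundary, together with scaling functions and exact threshold shifts.

Section II gives the general criterion. Sections III and IV treat single and double power laws, and Sec. V discusses the results. The longer proofs are in the appendices.

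## II. CONDITIONS FOR GRAPHICALITY

### A. The Erdős–Gallai slack

Let $x_j$ be the number of nodes with degree at least $j$, and set

$$\ell_j=N-x_j,\qquad u_j=N-1-k_j,\qquad h=\max\{n:k_n\ge n\}.$$

Note that $h^2\le S$. For $n\le h$, the right side of Eq. (1) exceeds the left side by

$$\Delta_n=\sum_{j\le n}(x_j-1-k_j)=\sum_{j\le n}(u_j-\ell_j). \tag{2}$$

For $n>h$ the excess grows by $2(n-1-k_n)\ge0$ at each step. This gives a classical form of the EG theorem [7]: an even-sum sequence is graphical if and only if $\Delta_n\ge0$ for all $n\le h$. We call $\sum_{j\le n}(x_j-1)$ the *supply* and $\sum_{j\le n}k_j$ the *demand*.

### B. Exact conditions for any number of crossovers

We say that $p_k$ has *profile* $\phi$ if $\phi$ is continuous on $[0,1]$ and

$$Nkp_k=N^{\phi(\alpha)+o(1)},\qquad k=N^\alpha, \tag{3}$$

uniformly in $1\le k\le N-1$. The *class* $\alpha$, made of the nodes with degree of order $N^\alpha$, then has about $N^{\phi(\alpha)}$ nodes and $N^{\sigma(\alpha)}$ stubs, where $\sigma(\alpha)=\alpha+\phi(\alpha)$. Normalization gives $\max\phi=1$. A power law with several crossovers has a piecewise linear profile, with slope $1-\gamma$ on a segment of exponent $\gamma$.

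Class $\beta$ *hosts* class $\alpha$ if

$$\phi(\beta)\ge\alpha\quad\text{and}\quad\sigma(\beta)\ge\sigma(\alpha).$$

In words, it offers enough distinct neighbors and enough stubs. The host is *strict* if both inequalities are strict. We also need the growth exponent of $N^2p_{N-1}\max_kp_k$, which is

$$\tau=\phi(1)-1+\max_\beta[\phi(\beta)-\beta]. \tag{4}$$

It measures the conflict between almost fully connected nodes and nodes of low degree, a mechanism that goes back to Refs. [3,5].

**Theorem 1.** Let $p_k$ have profile $\phi$.

(a) If $\tau>0$, or if some class with $\phi(\alpha)>0$ has no host, then $\langle g\rangle\to0$.

(b) If $\tau<0$ and every class $\alpha<1$ with $0\le\phi(\alpha)\le\alpha$ has a strict host, then $\langle g\rangle\to1$.

(c) If $\phi(\alpha)<\alpha$ for all $\alpha<1$, and $p_k\propto k^{-\gamma}$ with $\gamma<0$ on a final segment $k\ge N^{1-\epsilon}$, then $\langle g\rangle\to1$.

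The proof is in Appendix B. For piecewise power laws, the theorem omits only cases in which two of the compared exponents coincide.

Every class has to be tested, including those that carry few of the stubs. Take exponents $3/2$, $5/2$ and $6$, with crossovers at $N^{0.6}$ and $N^{0.9}$. There are no degrees of order $N$. The dominating class $\alpha=0.6$ has $\phi=0.7$ and hosts itself, so the tests of Ref. [5] detect no obstruction. However, the class $\alpha=0.9$ has $\phi=0.25$ and $\sigma=1.15$, while all classes with $\phi\ge0.9$ have $\sigma\le1.1$. Hence $\langle g\rangle\to0$.

## III. GRAPHICALITY OF SINGLE POWER-LAW SEQUENCES

Let $p_k\propto k^{-\gamma}$ for $1\le k\le k_c=(N-1)^{1/\omega}$, with $1<\omega<2$. Define $C_+$ as the unique positive root of

$$2e^{\omega C_+/2}=1+e^{C_+}. \tag{5}$$

Let $y_0$ be the unique root in $(0,1)$ of $\omega y^{2-\omega}-(2-\omega)y=\omega-1$, and set

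$$C_-=\log[\zeta(\omega)c_*],\qquad c_*=\frac{(\omega-1)y_0}{y_0^{1-\omega}-1}, \tag{6}$$

where $\zeta$ is the Riemann zeta function.

**Theorem 2.** Let $t$ be a fixed real number.

(i) If $\gamma=\omega-\omega t/\log N$, then $\langle g\rangle\to1$ for $t>C_-$ and $\langle g\rangle\to0$ for $t<C_-$. At $\gamma=\omega$ the limit is 1 if $C_-\le0$, and 0 otherwise.

(ii) If $\gamma=2-\omega t/\log N$, then $\langle g\rangle\to1$ for $t<C_+$ and $\langle g\rangle\to0$ for $t>C_+$. At $\gamma=2$ the limit is 1, and this last statement also holds for $\omega=2$.

The proof is in Appendix C. Both transitions are steps on the scale $1/\log N$, and $\langle g\rangle$ takes no intermediate limiting value at the transition points. This answers the question of Ref. [4] for these cutoffs.

The theorem also proves the inverse-logarithmic law proposed in Ref. [5] and supplies its coefficients. Evaluating Eq. (6) gives $\zeta(\omega)c_*\approx5.1$, $0.93$ and $0.47$ for $\omega=1.05$, $1.2$ and $1.3$. Thus $C_-$ is positive in the first case and negative in the other two. These are the signs measured in Ref. [5].

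## IV. GRAPHICALITY OF DOUBLE POWER-LAW SEQUENCES

For $\omega>1$ and $k_c=(N-1)^{1/\omega}$, the DPL of Ref. [5] is

$$p_k=\frac1Z\begin{cases}k^{-\gamma_1},&1\le k\le k_c,\\ k_c^{\gamma_2-\gamma_1}k^{-\gamma_2},&k_c<k\le N-1.\end{cases} \tag{7}$$

As in that work, we write $\theta_n=n-[(\omega-1)\gamma_2+\gamma_1]/\omega$.

### A. The phase diagram

Define the two broken lines

$$\gamma_2^-=-\frac{\max\{\gamma_1,0\}}{\omega-1},\qquad \gamma_2^+=2+\frac{\min\{\max(\gamma_1,0),\,2-\gamma_1\}}{\omega-1}. \tag{8}$$

**Theorem 3.** We have $\langle g\rangle\to0$ in each of the following cases:

- $\gamma_2^-<\gamma_2<\gamma_2^+$;
- $\gamma_2\ge\gamma_2^+$ and $\omega<\gamma_1<2$.

We have $\langle g\rangle\to1$ in each of the following cases:

- $\gamma_2<\gamma_2^-$;
- $\gamma_2>\gamma_2^+$ and $\gamma_1\notin[\omega,2]$, this interval being empty when $\omega>2$.

*Proof.* The profile has a single corner, at $1/\omega$. Its values at $\alpha=0,1/\omega,1$ are $0,(1-\gamma_1)/\omega,\theta_1$, plus the constant that makes the largest of them equal to 1. Inserting each of the three possibilities in Eq. (4) gives

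$$\tau=(1-1/\omega)\min\{\max(\gamma_2-\gamma_2^-,0),\ \gamma_2^+-\gamma_2\}. \tag{9}$$

Hence Theorem 1(a) applies between the two lines. Below $\gamma_2^-$, the values of $\phi(\alpha)-\alpha$ at the three points are $-\theta_0<0$, $\gamma_2(1-1/\omega)<0$ and $0$, so Theorem 1(c) applies.

If $\omega<\gamma_1<2$ and $\gamma_2\ge\gamma_2^+$, then $\sigma$ has its only maximum at $1/\omega$, and $0<\phi(1/\omega)<1/\omega$. This class has no host.

In the remaining cases $\tau<0$, and we exhibit strict hosts.

For $\gamma_1\le1$, the class $1/\omega$ has $\phi=1$ and is the only maximizer of $\sigma$. It strictly hosts every other class $\alpha<1$.

For $1<\gamma_1<\min(2,\omega)$, we have $\phi_c:=\phi(1/\omega)>1/\omega$, so only classes $\alpha>1/\omega$ need a host. Those with $\alpha<\phi_c$ are strictly hosted by $1/\omega$. For $\phi_c\le\alpha<1$, choose $\beta\in(0,1/\omega]$ with $\phi(\beta)=\alpha$. The difference $\sigma(\beta)-\sigma(\alpha)$ is affine in $\alpha$. It is positive at $\alpha=\phi_c$ and equals $-\theta_2>0$ at $\alpha=1$. A slightly smaller $\beta$ is therefore a strict host.

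For $\gamma_1>2$, or $\gamma_1=2<\omega$, we have $\phi(0)=\sigma(0)=1$ and $\sigma(1)=1+\theta_2<1$. Every class with $\phi(\alpha)\le\alpha$ has $\sigma(\alpha)<1$, so the class 0 is a strict host. ∎

The six regions proposed in Ref. [5] fill this nongraphical set, up to boundaries. There is no other nongraphical phase. In particular, for $0<\gamma_1<\omega$, any nongraphicality observed above $\gamma_2^+$ is a finite-size effect.

### B. The edges of the strip $\omega<\gamma_1<2$

Let $1<\omega<2$ and $\gamma_2\ge\omega/(\omega-1)$. Put $f(y)=y^{-\omega}$ for $y\le1$ and $f(y)=y^{-\gamma_2}$ for $y>1$. Define $F(y)=\int_y^\infty f$ and

$$V(y)=\int_0^ysf(s)\,ds-\int_y^\infty sf(s)\,ds+yF(y). \tag{10}$$

Since $V'=yf+F$, the function $V$ increases from negative to positive values and has a unique zero $y_0$. Set $c_*=y_0/F(y_0)$ and $C_-=\log[\zeta(\omega)c_*]$. For $\gamma_2=\infty$ this reduces to Eq. (6).

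**Theorem 4.** With $\gamma_1$ in place of $\gamma$, Theorem 2(i) holds for the DPL for every fixed $\gamma_2>\omega/(\omega-1)$, with the constant $C_-$ just defined. Theorem 2(ii) holds for every fixed $\gamma_2>2$, with $C_+$ unchanged.

### C. The lines $\gamma_2^\pm$

On these lines graphicality can depend on a few extreme nodes. For random variables $X_1,X_2,\dots$, write

$$\mathcal P[X_j]=\Pr\Big(\sum_{j\le n}X_j\ge0\ \text{ for all }n\ge1\Big).$$

Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit-rate Poisson process on $(0,\infty)$. Let $H_j=\sum_{k\le j}k^{-\gamma_1}$, with $H_0=0$. We need four limits.

For $0\le\gamma_1<1$, define

$$\mathcal A(t)=\mathcal P[\Gamma_j-\lambda H_{j-1}],\qquad \lambda=e^{-t}\Big(\frac1{1-\gamma_1}+\frac1{\gamma_2^+-1}\Big)^{-2}. \tag{11}$$

For $\gamma_1>1$, define

$$\mathcal B(t)=\mathcal P[q_j-z_j],\qquad q_j=1-H_{j-1}/\zeta(\gamma_1). \tag{12}$$

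Here $z_1\ge z_2\ge\cdots$ are the points of a Poisson process on $(0,1)$ with intensity $e^{-t}z^{-\gamma_2^+}/\zeta(\gamma_1)$, padded with zeros if there are finitely many.

For $\gamma_1>0$, put $a=1-\gamma_2^-$ and define

$$\mathcal C(t)=\mathcal P\Big[\lfloor\Gamma_j/a\rfloor-\sum_{k<j}\xi_k\Big]. \tag{13}$$

The $\xi_k$ are Poisson variables with means $ae^tk^{-\gamma_1}$, independent of each other and of the $\Gamma_j$.

For $\gamma_1\le0$, put $\kappa=|\gamma_1|/(1+|\gamma_1|)$. With $\mathbb B$ a standard Brownian bridge, define

$$\mathcal D=\Pr\Big(\int_0^s[\kappa(1-r)+\mathbb B(r)]\,dr\ge0\ \text{ for all }s\in[0,1]\Big). \tag{14}$$

**Theorem 5.** On the lines $\gamma_2=\gamma_2^\pm$, the limit of $\langle g\rangle$ is as follows.

| Line | Parameters | $\lim\langle g\rangle$ |
|---|---|---|
| $\gamma_2^+$ | $\gamma_1<0$ or $\gamma_1=1$ | $1$ |
| $\gamma_2^+$ | $\gamma_1=0$ | $\frac{\sqrt3}{2}e^{1/8}\approx0.981$ |
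| $\gamma_2^+$ | $0<\gamma_1<1$ | $\mathcal A(0)$ |
| $\gamma_2^+$ | $1<\gamma_1<\min(2,\omega)$ or $\gamma_1\ge2$ | $\mathcal B(0)$ |
| $\gamma_2^+$ | $\gamma_1=\omega<2$ | $\mathcal B(0)$ if $C_-\le0$, otherwise $0$ |
| $\gamma_2^-$ | $\gamma_1>0$ | $\mathcal C(0)$ |
| $\gamma_2^-$ | $\gamma_1<0$, $\omega<2$ | $1$ |
| $\gamma_2^-$ | $\gamma_1<0$, $\omega=2$ | $\mathcal D$ |
| $\gamma_2^-$ | $\gamma_1=0$, or $\gamma_1<0$ with $\omega>2$ | $0$ |

More generally, let

$$\gamma_2=\gamma_2^\pm+\frac{\omega}{\omega-1}\,\frac t{\log N}. \tag{15}$$

Near $\gamma_2^+$, the limit is $\mathcal A(t)$ for $0<\gamma_1<1$, and it is $\mathcal B(t)$ for $1<\gamma_1<\min(2,\omega)$ or $\gamma_1>2$. Near $\gamma_2^-$, it is $\mathcal C(t)$ for $\gamma_1>0$.

In the cases where they occur, $\mathcal A,\mathcal B,\mathcal C,\mathcal D$ lie strictly between 0 and 1. Each of the three scaling functions tends to 0 at one end of the $t$ axis and to 1 at the other.

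The proof is in Appendix D. Together, Theorems 3–5 cover every $(\gamma_1,\gamma_2)\in\mathbb R^2$ and every $\omega>1$. The diagonal $\gamma_1=\gamma_2=\gamma$ is the uncut SPL of Ref. [3], for which the limit is 0 at $\gamma=0$ and $\mathcal B(0)\in(0,1)$ at $\gamma=2$.

## V. DISCUSSION

Away from ties between exponents, a piecewise power law can fail to be graphical in only two ways. Either some class has no host, or almost fully connected nodes conflict with nodes of low degree. For the DPL these two obstructions account for all six regions of Ref. [5].

Finite-size effects also come in two kinds. At the edges of the strip, the decisive inequality involves many nodes, so the threshold moves but stays sharp. On the oblique parts of $\gamma_2^\pm$, a bounded number of nodes decides the outcome, and the transition is rounded on the scale in Eq. (15). For $\omega=1.2$ and $N=10^7$ that scale is still about $0.37$.

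We have not derived rates of convergence. On the horizontal parts of $\gamma_2^\pm$ and at the corners, we have found the limit but not the shape of the critical window.

## APPENDIX A: PROBABILISTIC TOOLS

A bar denotes expectation, and "whp" means with probability tending to 1. The notations $O_P$ and $o_P$ refer to orders in probability. The letters $C,c'$ denote positive constants.

Generate the degrees from independent uniform variables as $D_i=\max\{k:\bar x_k\ge NU_i\}$. If $T_j/N$ is the $j$th smallest $U_i$, then

$$\bar x_{k_j+1}<T_j\le\bar x_{k_j}.$$

The ratio $\#\{i:U_i\le s\}/(Ns)$ is a martingale in decreasing $s$, with mean 1 and variance at most $1/(Ns)$ [8]. Doob's inequalities, applied to the $U_i$ and to the $1-U_i$, give the first two facts below. The third follows from Chernoff's bound and a union bound.

**(A1)** With probability at least $1-2/K$, we have $x_k\le K\bar x_k$ and $\ell_k\le K\bar\ell_k$ for all $k$. In particular, $j\le K\bar x_{k_j}$ for all $j$.

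**(A2)** Let $0<\eta<1$. With probability at least $1-2/(\eta^2m)$, every $x_k$ and $\ell_k$ with mean at least $m$ is within a factor $1\pm\eta$ of its mean, and $j\le(1+\eta)\bar x_{k_j}$ for all $j>2m$.

**(A3)** Whp, every interval of degrees whose expected population is at least $\log^2N$ contains at least half that population.

**(A4)** We have $\Delta_n=\sum_{k\le n}x_k-\sum_k\min(x_k,n)-n$. Replacing the $x_k$ by their means therefore changes every $\Delta_n$ by at most $2\sum_k|x_k-\bar x_k|$. Moreover,

$$\mathbb E|x_k-\bar x_k|\le\min\{\sqrt{\bar x_k},\,2\bar x_k\}.$$

Suppose that, for some scale $b\to\infty$, the function $x_{\lceil by\rceil}/b$ converges in probability in $L^1(dy)$ to a decreasing function $G(y)$. The same identity gives, uniformly for $n=O(b)$,

$$\Delta_n/b^2=W(n/b)+o_P(1),\qquad W(y)=\int_0^y(G-G^{-1}).$$

**Parity.** In all our distributions $p_{k+1}/p_k=N^{o(1)}$ on the support. Hence $\mathbb E(-1)^S=[\mathbb E(-1)^D]^N\to0$, and $S$ is even with probability tending to $1/2$. Events of vanishing probability thus remain negligible after conditioning.

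For nontrivial limits we use an argument like that of Ref. [2]. For the DPL, the ratios $p_{k+1}/p_k$ are bounded away from 0 and $\infty$, so $|\mathbb E(-1)^D|\le\vartheta<1$. Suppose a statistic $X_N$ changes by $o_P(1)$ when $D_1,\dots,D_r$ are discarded, for each fixed $r$. Then every Lipschitz function $\varphi$ with $|\varphi|\le1$ satisfies

$$|\mathbb E[\varphi(X_N)(-1)^S]|\le\vartheta^r+o(1).$$

Conditioning on even $S$ therefore preserves the limit law of $X_N$. The statistics used in Appendix D, namely finitely many normalized $u_j,\ell_j$ and the uniform empirical process, all have this property. From now on we work without conditioning.

## APPENDIX B: PROOF OF THEOREM 1

### 1. Nongraphicality

Suppose $\tau>0$, and let $\beta$ attain the maximum in Eq. (4). Then $\phi(\beta)\ge\beta+\tau$, so $\beta<1$. Put $q=\lceil N^\beta\rceil$ and $L=\lceil N^{\phi(\beta)-\epsilon}\rceil$, with $\epsilon<\tau/3$.

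By (A3), whp there are $L$ nodes with degree in $[q,2q)$. There are also at least $N^{\beta+\tau-2\epsilon}\ge3q$ other nodes with $u_j\le L/4$. In a realization, each of the latter would be adjacent to at least $3L/4$ of the former. The $L$ nodes would then have total degree at least $9qL/4>2qL$, which is impossible.

Now suppose $\nu=\phi(\alpha)>0$ and $\alpha$ has no host. Then $\nu<\alpha$, since otherwise $\alpha$ would host itself. Also,

$$\sigma_*:=\max_\beta\min\{\sigma(\beta),\phi(\beta)+\nu\}<\sigma(\alpha).$$

Take $n=\lceil N^{\nu-\epsilon}\rceil$. By (A3), the left side of Eq. (1) is whp at least $N^{\sigma(\alpha)-\epsilon}/2$. The right side is at most $n^2+\sum_i\min(n,k_i)$, whose mean is at most $N^{2\nu}+N^{\sigma_*+o(1)}$. Both exponents are below $\sigma(\alpha)$. For small $\epsilon$, Markov's inequality shows that Eq. (1) fails whp. This proves (a).

### 2. Graphicality for $\tau<0$

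Put $K=\log^2N$ and $p^*=\max_kp_k$. Whp, (A1) and (A3) hold, and each dyadic interval of degrees contains at most $K$ times its expected population. We work on this event.

Since $\tau<0$ and $\phi$ is continuous, we can choose $\epsilon>0$ such that

$$\eta:=K^2\rho Np^*\to0,\qquad \rho:=N\max_{k\ge N^{1-\epsilon}}p_k.$$

Call node $j$ *large* if $k_j\ge N^{1-\epsilon}$. For such a node, (A1) gives $j\le K\rho(u_j+1)$ and $\ell_j\le KNp^*j$. Hence $\ell_j\le\eta(u_j+1)$. Since $\ell_j$ and $u_j$ are integers, $\ell_j\le u_j$.

Let $J=1/(4Kp^*)$. For $j\le J$ we have $\ell_j\le N/4$, so $\ell_j\le u_j$ also when node $j$ is not large. Thus $\Delta_n\ge0$ for $n\le J$.

For $J<n\le h$ the supply is at least $NJ/4$. (When $J<1$, use $x_1=N$.) There are at most $K\rho N=4\eta J$ large nodes, so they demand at most a fraction $16\eta$ of the supply. If $\Delta_n<0$, the nodes $j\le n$ that are not large and lie in some single dyadic interval must therefore demand at least a fraction $1/K$ of the supply.

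Suppose this happens for infinitely many $N$. Pass to a subsequence along which the interval lies at $N^{\alpha+o(1)}$ and $n=N^{\nu+o(1)}$. Then $\nu\le\alpha\le1-\epsilon$, and $\phi(\alpha)\ge0$ because the interval is populated. Its demand has exponent at most $\min\{\sigma(\alpha),\alpha+\nu\}$.

Let $\beta$ be a strict host if $\phi(\alpha)\le\alpha$, and let $\beta=\alpha$ otherwise. In both cases $\phi(\beta)>0$ and

$$\min\{\sigma(\beta),\phi(\beta)+\nu\}>\min\{\sigma(\alpha),\alpha+\nu\}\ge\nu.$$

By (A3), the exponent of the supply $\sum_i\min(n,k_i)-n$ is at least the leftmost expression. This contradiction proves (b).

### 3. The dense phase

Put $a=1-\gamma>1$. The hypotheses of (c) give $Np_k\le o(1)+2a(k/N)^{a-1}$ uniformly in $k$. By (A1),

$$u_j+1\ge\frac j{CK},\qquad \ell_j\le Kj\,[o(1)+2a(j/N)^{a-1}].$$

Hence $\ell_j\le u_j$ for $j\le\epsilon N$, if $\epsilon$ is small in terms of $K$.

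For larger $n$, apply (A4) with $b=N$ and $G(y)=1-y^a$ on $[0,1]$. Here $h/N\to y_*$, the fixed point of $G$. The derivative

$$(G\circ G)'(y)=a^2[y(1-y^a)]^{a-1}$$

equals 1 at most twice. By Rolle's theorem, the only fixed points of $G\circ G$ are $0$, $y_*$ and $1$. Since the derivative vanishes at 0, we have $G(G(y))<y$ on $(0,y_*)$, which means $G>G^{-1}$ there.

So $W>0$ on $(0,y_*]$, and whp $\Delta_n>0$ for $\epsilon N\le n\le h$. Letting $K\to\infty$ proves (c). ∎

## APPENDIX C: PROOF OF THEOREMS 2 AND 4

Write $b=k_c$ and $\mu=\omega-1$. The SPL is the case $\gamma_2=\infty$, with $f=0$ on $(1,\infty)$. In parts 1–3, the statements about $n\ge\epsilon b$ also hold for $\gamma_2=\omega/\mu$.

### 1. Shape of the limiting slack

For $c>0$, let $G=cF$, and let $y_*$ be its fixed point, which increases with $c$. Integration by parts gives $W(y_*)=cV(y_*)$. This has the sign of $c-c_*$.

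We claim that every zero of $G-G^{-1}$ in $(0,y_*)$ is a crossing from positive to negative values. At such a zero $y$, put $y'=G(y)=G^{-1}(y)>y_*$, and let $E(y)=yf(y)/F(y)$. The derivative of $\log(G/G^{-1})$ with respect to $\log y$ is $-E(y)+1/E(y')$. So we need $E(y)E(y')>1$.

With $\chi=1-\mu/(\gamma_2-1)$, we have

$$E(y)=\frac{\mu}{1-\chi y^\mu}>\mu\quad(y<1),\qquad E(y)=\gamma_2-1\ge\frac1\mu\quad(y\ge1).$$

This proves the claim when $y'\ge1$.

When $y'<1$, put $v=\log(1-\chi y^\mu)$ and define $v'$ likewise. The identity $yF(y)=y'F(y')$ becomes $\Phi(v)=\Phi(v')$, where

$$\Phi(v)=\mu v+(1-\mu)\log(1-e^v).$$

This function is strictly concave, has its maximum at $\log\mu$, and satisfies $\Phi'''<0$. It therefore falls faster to the right of its maximum than to the left, so $v+v'<2\log\mu$. Hence $E(y)E(y')=\mu^2e^{-v-v'}>1$, as claimed.

It follows that $W$ has no interior local minimum on $(0,y_*)$. If $c\ge c_*$, then $W>0$ throughout this open interval.

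### 2. The left edge

For $\gamma_1=\omega-\omega t/\log N$, we have $Z\to\zeta(\omega)$ and

$$\bar x_{\lceil by\rceil}/b\to cF(y),\qquad c=e^t/\zeta(\omega).$$

The convergence is dominated because $\omega<2<\gamma_2$. So (A4) applies, and $h/b\to y_*$.

If $t<C_-$, then $c<c_*$ and $\Delta_h<0$ whp. If $t>C_-$, then whp $\Delta_n>0$ for $\epsilon b\le n\le h$, for every $\epsilon>0$.

For $j\le\epsilon b$, (A1) and (A3) give

$$x_j\ge c'b\,(b/j)^{\gamma_1-1},\qquad k_j\le Cb\,(Kb/j)^{1/(\gamma_2-1)}.$$

Since $\mu>1/(\gamma_2-1)$, all these terms of Eq. (2) are nonnegative when $\epsilon$ is small.

### 3. The tie $t=C_-=0$

We first show that the tie requires $\omega<3/2$. Define

$$I(y)=\int_0^\infty(y-|s-y|)f(s)\,ds.$$

Since $I'=2F$, the function $cI(y)-y^2$ is maximal at $y_*$, where it equals $W(y_*)$. Also,

$$I(1/2)\ge\frac{2^{\mu-1}-\mu^2}{1-\mu}\ge1+\mu-\log2.$$

For $\omega\ge3/2$ this exceeds $0.8$, while $c=1/\zeta(\omega)>1/3$. Then $W(y_*)>0$, so $C_-<0$.

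Now let $\omega<3/2$, so that $\gamma_2>3$. Put $c_N=Nb^{-\omega}/Z$. Comparing sums with integrals and using $\theta_2\le0$ gives

$$\int_0^\infty|\bar x_{\lceil s\rceil}-bc_NF(s/b)|\,ds=O(N)=o(b^{3/2}).$$

We also have $\sum_k\sqrt{\bar x_k}=O(b^{3/2})$. Let $W_N$ and $y_N$ be $W$ and $y_*$ at $c=c_N$. By (A4), uniformly for $n=O(b)$,

$$\Delta_n/b^2=W_N(n/b)+O_P(b^{-1/2}).$$

Chebyshev's inequality gives $h/b\le y_N+O_P(b^{-1/2})$. Finally,

$$Z=\zeta(\omega)-b^{-\mu}\Big[\frac1\mu-\frac1{\gamma_2-1}+o(1)\Big].$$

Thus $c_N-c_*$ is positive and of order $b^{-\mu}\gg b^{-1/2}$, and the same holds for $W_N(y_N)$. By part 1, the minimum of $W_N$ on $[\epsilon,y_N]$ is at an endpoint, and $W_N(\epsilon)$ has a positive limit. Hence whp $\Delta_n>0$ for $\epsilon b\le n\le h$. Smaller $n$ were handled in part 2.

### 4. The right edge

Let $\gamma_1=2-\omega t/\log N$. The sum of the degrees above $b$ has mean $O(N)$. Partial sums of the degrees below $b$ have variance $O(Nb)$. Hence

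$$\frac{\zeta(2)}{N\log N}\sum_{k_i\le N^\alpha}k_i\ \to\ Y(\alpha)=\int_0^{\min(\alpha,1/\omega)}e^{\omega ts}\,ds$$

in probability. The convergence is uniform in $\alpha$ by monotonicity.

For $n=N^\nu$, the demand is at most $N+\sum_{k_i>N/n}k_i$, and the supply is at least $\sum_{k_i\le n}k_i-n$. Therefore

$$\Delta_n\ge\frac{N\log N}{\zeta(2)}[\Psi(\nu)-o_P(1)],\qquad \Psi(\nu)=Y(\nu)+Y(1-\nu)-Y(1).$$

Since $h^2\le S$, only $\nu\le1/2+o(1)$ matters. The function $\Psi$ is positive on $(0,1-1/\omega]$ and monotone on $[1-1/\omega,1/2]$. Moreover,

$$\Psi(1/2)=\frac{2e^{\omega t/2}-1-e^t}{\omega t},$$

with value $1-1/\omega$ at $t=0$. This is positive for $t<C_+$ and negative for $t>C_+$.

For $t<C_+$, it follows that whp $\Delta_n>0$ for $N^\epsilon\le n\le h$. For $j\le N^\epsilon$ and small $\epsilon$, whp $x_j\ge N^{1-2\epsilon}$ and $k_1\le N^{1-3\epsilon}$, because $\gamma_2>2$. These terms are therefore positive. The same argument covers $\omega=2$, $t=0$.

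For $t>C_+$, take $n=\lceil\sqrt{N\log\log N}\rceil$. Whp $x_n<n$, so the right side of Eq. (1) minus the left side is at most

$$n^2+\sum_{k_i\le n}k_i-\sum_{k_i>n}k_i=\frac{N\log N}{\zeta(2)}[\Psi(1/2)+o_P(1)].$$

This is negative whp. ∎

## APPENDIX D: PROOF OF THEOREM 5

Write $b=k_c$ and $\rho=Np_{N-1}$. The shift in Eq. (15) changes each $p_k$ by a bounded factor. We take $t=0$ in the cases where no window is asserted.

### 1. The first $m$ inequalities

For fixed $m$, Poisson approximation and the law of large numbers give the following joint limits for $j\le m$.

- On $\gamma_2^+$ with $0\le\gamma_1<1$, we have $Z\sim b^{1-\gamma_1}[1/(1-\gamma_1)+1/(\gamma_2^+-1)]$. Hence $\rho Np_1\to\lambda$, $\rho\to0$ and $N\rho\to\infty$. It follows that $\rho(u_j-\ell_j)\to\Gamma_j-\lambda H_{j-1}$.
- On $\gamma_2^+$ with $\gamma_1>1$, we have $Z\to\zeta(\gamma_1)$ and $N^{\theta_2}=e^{-t}$. It follows that $(x_j-1-k_j)/N\to q_j-z_j$.
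- On $\gamma_2^-$ with $\gamma_1>0$, we have $Z\sim N^{\theta_1}/a$. For fixed $k$, $Np_{N-k}\to a$ and $Np_k\to ae^tk^{-\gamma_1}$. It follows that $u_j-\ell_j\to\lfloor\Gamma_j/a\rfloor-\sum_{k<j}\xi_k$.

In the first two cases the limiting partial sums have no atom at 0. In the third, all variables are integers. So the probability that $\Delta_1,\dots,\Delta_m\ge0$ converges. Since $h\to\infty$ in probability, it remains to prove

$$\lim_{m\to\infty}\limsup_{N\to\infty}\Pr(\Delta_1,\dots,\Delta_m\ge0,\ \Delta_n<0\text{ for some }m<n\le h)=0. \tag{D1}$$

### 2. The line $\gamma_2^+$ with $\gamma_1<2$: terms with $j\le\epsilon b$

By (A1),

$$u_j+1\ge\min\Big\{\frac N2,\frac j{CK\rho}\Big\},\qquad k_j\le\max\Big\{b,\ CN\Big(\frac{KN\rho}j\Big)^{1/(\gamma_2-1)}\Big\}. \tag{D2}$$

We show that, outside an event of arbitrarily small probability, all terms of Eq. (2) with $m<j\le\epsilon b$ are nonnegative when $m$ is large and $\epsilon$ is small.

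*Case $\gamma_1<0$.* Here $\rho\asymp b/N$ and $\ell_j\le CK(Nj/b)(j/b)^{|\gamma_1|}$. The first bound in Eq. (D2) gives the claim, even with $m=0$.

*Case $0<\gamma_1<1$.* Here $\ell_j\le CKj^{1-\gamma_1}/\rho$ and $\ell_j\le CKN(j/b)^{1-\gamma_1}$. The same bound gives the claim.

*Case $\gamma_1=0$.* By (A2), $\rho\ell_j\le j/3$ and $\ell_j\le\epsilon N$. If $u_j<\ell_j$, then $k_j\ge(1-\epsilon)N$, and (A2) gives $j\le2\rho(u_j+1)\le2\rho\ell_j$. This is a contradiction.

*Case $\gamma_1=1$.* Here $N\rho\asymp1/\log N$. For $j\le\sqrt b$, we have $x_j\ge N/3$ and $k_j=o(N)$. For $\sqrt b<j\le b$, we have $x_j\ge c'N/\log N$ and $k_j\le N^{1-c'}$. The claim again holds with $m=0$.

*Case $1<\gamma_1<\min(2,\omega)$.* Here $N\rho\asymp1$ and $x_j\ge c'Nj^{1-\gamma_1}\gg b$. The second bound in Eq. (D2) suffices, because

$$(\gamma_1-1)(\gamma_2^+-1)-1=\frac{(2-\gamma_1)(\gamma_1-\omega)}{\omega-1}<0.$$

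*Case $\gamma_1=\omega<2$.* Put $\mu=\omega-1$ and $\zeta=\zeta(\omega)$. For any $\eta>0$, large $m$ and small $\epsilon$, (A2) gives

$$x_j\ge(1-\eta)\frac{Nj^{-\mu}}{\mu\zeta}\ge2b,\qquad k_j\le\max\Big\{b+1,\ (1+\eta)N\Big(\frac\mu{\zeta j}\Big)^\mu\Big\}.$$

It suffices that $(\mu\zeta)^{1-\mu}\mu^{2\mu}<1$. This follows from $\mu\zeta<1+\mu\le e^\mu$ and $\log\mu\le\mu-1$.

### 3. The line $\gamma_2^+$ with $\gamma_1<2$: inequalities with $n\ge\epsilon b$

For $\gamma_1=\omega$, Appendix C shows that whp these inequalities all hold if $C_-\le0$, and that one fails otherwise. In the other cases we show that they hold whp. Put $B=Nb^{2-\gamma_1}/Z$.

Let $0<\gamma_1<\min(2,\omega)$. Then $\gamma_2>2$, $\bar S=O(B)$ and $b^2=o(B)$. By (A3), the supply for $n\ge\epsilon b$ is whp at least $c'B$, with $c'$ depending on $\epsilon$. For any $L>1$, the demand is at most

$$Lbh+\sum_{k_i>Lb}k_i.$$

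The first term is at most $Lb\sqrt S=o_P(B)$. The second has mean $O(L^{2-\gamma_2}B)$. Letting $L\to\infty$ proves the assertion.

Now let $\gamma_1\le0$, so that $\gamma_2=2$. Then $B\sim ANb$, where $A=(1-\gamma_1)/(2-\gamma_1)$. Since $\sum_k\sqrt{\bar x_k}=O(N\sqrt b)=o(Nb)$, (A4) lets us replace the $x_k$ by their means. The demand becomes $\int_0^nQ(s)\,ds$, with $Q(s)=\#\{k:\bar x_k>s\}$. Uniformly for $y\le1$,

$$\frac{\Delta_{\lfloor by\rfloor}}{Nb}\to\int_0^y\Big[\frac s{A+s}-\frac{s^{1-\gamma_1}}{2-\gamma_1}\Big]ds.$$

The integrand is positive on $(0,1]$, because $A+s<2\le2-\gamma_1$.

Whp $h\le2\sqrt B$. For $b<j\le2\sqrt B$, we have

$$\bar x_j\ge\frac Bj-\frac BN,\qquad Q(j-1)\le1+\frac B{j-1+B/N}\le1+\frac Bj.$$

These terms lower the slack by at most $2\sqrt B\,(B/N+2)=o(Nb)$ in total. So the slack stays positive up to $h$.

### 4. The line $\gamma_2^+$ with $\gamma_1\ge2$

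The series $\sum_j(q_j-z_j)$ converges absolutely almost surely. For $\gamma_1>2$ this holds because $\gamma_2<2$. For $\gamma_1=2$, put $c=1/\zeta(2)$ and use $z_j=c/(c+\Gamma_j)$ and $q_j=c/j+O(j^{-2})$.

The sum has no atom at 0. Indeed, it is positive when there are no Poisson points, and otherwise $z_1$ has a density given the other points. To prove Eq. (D1), it is therefore enough to show that the negative terms with $m<j\le h$ have total size $o_P(N)$, as $N\to\infty$ and then $m\to\infty$. In both cases $h=O_P(\sqrt N)$.

For $\gamma_1>2$, the event $k_m\le\epsilon N$ has probability close to 1 when $m$ is large. On this event,

$$\sum_{m<j\le h}k_j\le Lh+\sum_{L<k_i\le\epsilon N}k_i.$$

The last sum has mean $O(N[L^{2-\gamma_1}+\epsilon^{2-\gamma_2}])$. Taking $L$ large and $\epsilon$ small gives the required bound.

For $\gamma_1=2$, we have $\bar x_j\ge N/(Zj)-1$ and $k_j\le1+N/(ZT_j)$. Hence

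$$x_j-1-k_j\ge-3-|x_j-\bar x_j|-N\,|1/T_j-1/j|.$$

Since $T_j/N$ has a beta distribution, $\mathbb E|1/T_j-1/j|=O(j^{-3/2})$ for $j\ge3$. Summed over $m<j\le C\sqrt N$, the negative parts have mean $O(N^{3/4}+N/\sqrt m)$, as required.

### 5. The line $\gamma_2^-$ with $\gamma_1>0$

All $Np_k$ are bounded. By (A1),

$$u_j+1\ge\frac j{CK},\qquad \ell_j\le CK\,[H_{j-1}+j(j/N)^{a-1}].$$

Since $H_{j-1}=o(j)$, all terms with $m<j\le\epsilon N$ are nonnegative for large $m$ and small $\epsilon$. The argument of Appendix B.3 covers $n\ge\epsilon N$. This proves Eq. (D1).

### 6. Properties of $\mathcal A$, $\mathcal B$ and $\mathcal C$

In each of Eqs. (11)–(13), the inequality with $n=2$ fails with positive probability. So the limit is below 1.

Each term is an increasing function of the independent variables $\Gamma_j-\Gamma_{j-1}$ and $-\xi_k$, once the $z_j$ are generated from the $\Gamma_j$. For large $m$, the following two increasing events both have positive probability:

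- the first $m$ partial sums are at least $1/2$;
- the negative parts of all later terms total at most $1/2$.

For the second event, use the law of large numbers with the comparisons of parts 2 and 5, or the absolute convergence in part 4. By Harris' inequality [9], the two events occur together with positive probability. So the limit is above 0.

As the intensity parameter ($\lambda$, $e^{-t}$ or $e^t$, respectively) tends to infinity, the inequality with $n=2$ fails with probability tending to 1. As it tends to 0, any fixed number of inequalities hold with probability tending to 1, and the bounds on the later terms only improve. This gives the limits in $t$.

At $\gamma_1=0$, we have $\lambda=1/4$ and $H_{j-1}=j-1$. Vysotsky [10] proved that

$$\mathcal P[\Gamma_j-\lambda j]=\sqrt{1-\lambda}\;e^{-\lambda/2},\qquad0\le\lambda\le1.$$

The first inequality in this event is $\Gamma_1\ge\lambda$, which has probability $e^{-\lambda}$. Given it, the points $\Gamma_j-\lambda$ again form a unit-rate Poisson process. Hence

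$$\mathcal P[\Gamma_j-\lambda(j-1)]=\sqrt{1-\lambda}\;e^{\lambda/2},$$

which equals $\frac{\sqrt3}2e^{1/8}$ at $\lambda=1/4$.

### 7. The line $\gamma_2=0$ with $\gamma_1\le0$

Here the slack is an integrated random walk, as in the enumeration of graphical sequences by Balister et al. [11]. We have $p_k=v_k/(N-1-d)$, where

$$v_k=\min\{1,(k/b)^{|\gamma_1|}\},\qquad d_j=\sum_{k<j}(1-v_k),\qquad d=d_N=\kappa b+O(1).$$

Whp $h=N/2+o(N)$. For $j\le0.6N$,

$$u_j=\frac{N-1-d}N\,T_j+O(1),\qquad\bar\ell_j=\frac{N(j-1-d_j)}{N-1-d}.$$

The uniform empirical process converges to a Brownian bridge $\mathbb U$, and the quantile process converges jointly to $-\mathbb U$ [8]. In a coupling that realizes this convergence, uniformly for $j\le0.6N$,

$$u_j-\ell_j=d_j-\frac{2dj}N+\sqrt N\,[\mathbb U(1-j/N)-\mathbb U(j/N)]+o_P(d+\sqrt N). \tag{D3}$$

Computing covariances shows that $\mathbb B(r)=\mathbb U(1-r/2)-\mathbb U(r/2)$ is a standard Brownian bridge on $[0,1]$. Since $d_j=d$ for $j>b+1$, summation gives, uniformly for $s\le1$,

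$$\frac2N\Delta_{\lfloor sN/2\rfloor}=\int_0^s\big[\kappa b(1-r)+\sqrt N\,\mathbb B(r)\big]dr+o_P(\kappa b+\sqrt N). \tag{D4}$$

Any terms between $N/2$ and $h$ contribute only to the error.

If $\kappa=0$ or $\omega>2$, the bridge dominates. By symmetry and Blumenthal's zero–one law, its integral almost surely takes negative values. Hence $\langle g\rangle\to0$.

Now let $\kappa>0$ and $\omega\le2$, so that $b\ge\sqrt{N-1}$. For $j\le\eta b$, (A1) gives $\ell_j\le CKj\eta^{|\gamma_1|}$ and $u_j+1\ge j/(CK)$. These terms are nonnegative when $\eta$ is small.

For $\eta b<j\le\epsilon N$, we have $d_j\ge c'b$, with $c'$ depending on $\eta$. By Eq. (D3) and the continuity of $\mathbb B$ at 0, these terms are also nonnegative, with probability tending to 1 as $\epsilon\to0$.

For $n\ge\epsilon N$ we use Eq. (D4). If $\omega<2$, the drift dominates and $\langle g\rangle\to1$.

If $\omega=2$, we need the minimum over $s\in[2\epsilon,1]$ of the integral in Eq. (14) to have no atom. Write $\mathbb B$ as a Gaussian multiple of $\sin\pi r$ plus an independent remainder. The minimum is strictly increasing in that Gaussian coefficient, so it has no atom. Letting $\epsilon\to0$ gives $\langle g\rangle\to\mathcal D$.

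Finally, $\mathcal D<1$ because the integral at $s=1$ is a nondegenerate Gaussian variable. Also $\mathcal D>0$, because the event in Eq. (14) contains $\{\sup|\mathbb B|<\kappa/2\}$. ∎
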